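# The asymptotic structure of many-body Coulomb scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbed plane wave of $N$ charged particles is explicit when $N=2$. For $N\geq3$, it is usually modeled at infinity by a product of two-body waves. We study the true wave for every $N$, with arbitrary masses and charges, unregularized Coulomb interactions, and no hypothesis on bound states or thresholds. Once the plane wave factor is removed, it continues analytically under complex dilations, and its dilate by $i$ is an explicit Wiener integral. We prove the product asymptotics in mean square and along almost every ray. In the parabolic region around the forward direction, we show that the product is wrong at leading order, and we find the correct pointwise asymptotics.

## 1. Introduction

The perturbed plane wave of $N$ charged particles is the stationary state in which all of them arrive from infinity unbound, with prescribed velocities. Up to time reversal, it is the final state of a total breakup, such as the ionization of hydrogen by electron impact.

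After removal of the center of mass, the positions $q_j\in\mathbb R^3$ form a point $z\in\mathbb R^d$, $d=3N-3$, with norm $r=(\sum 2m_j|q_j|^2)^{1/2}$. The wave with momentum $k$ solves
$$
(H-|k|^2)u=0,\qquad H=\triangle+V,\qquad V=\sum_\alpha\frac{\mathsf Z_\alpha}{|z^\alpha|}.\tag{1.1}
$$
Here $\triangle\geq0$ is the Laplacian and $\alpha=(ij)$ runs over pairs. The vector $z^\alpha$ is the orthogonal projection of $z$ onto the three-dimensional space $X^\alpha=\{q_i=q_j\}^\perp$, so $|z^\alpha|$ is a multiple of $|q_i-q_j|$. We take $N\geq 3$ and allow arbitrary real $\mathsf Z_\alpha$. We always assume $k^\alpha\neq0$ for every $\alpha$, which says that the velocities $2k=(v_1,\dots,v_N)$ are distinct. Such $k$ are called *admissible*.

Set
$$
\gamma_\alpha=\frac{\mathsf Z_\alpha}{2|k^\alpha|},\qquad \gamma=\sum_\alpha\gamma_\alpha,\qquad \xi_\alpha=|k^\alpha||z^\alpha|-k^\alpha\cdot z^\alpha,
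$$
$$
\phi_\alpha(\xi)=e^{-\pi\gamma_\alpha/2}\,\Gamma(1+i\gamma_\alpha)\,{}_1F_1(-i\gamma_\alpha,1,i\xi).
$$
If only the pair $\alpha$ interacts, then $u=e^{ik\cdot z}\phi_\alpha(\xi_\alpha)$. In general, physicists use the ansatz
$$
u\approx e^{ik\cdot z}\Phi,\qquad \Phi=\prod_\alpha\phi_\alpha(\xi_\alpha)\approx\prod_\alpha\xi_\alpha^{i\gamma_\alpha}.\tag{1.2}
$$

Lohr, Oltman, Sussman and Zou [LOSZ] recently described the perturbed plane wave of a single particle, including the parabolic wake that it forms in the forward direction. In (1.1), every pair has such a wake. Moreover, $V$ fails to decay near the collision planes $\{z^\alpha=0\}$, which cause rescattering and capture. Our main theorem has the following rough content.

**Theorem (Heuristic version).** *In almost every direction, the wave is asymptotic to the product of the two-body waves. In the forward direction, the wakes of all the pairs merge into one collective wake, which is not a product.*

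The wave is defined in §2, and the precise statement is Theorem 3. To describe the asymptotics, rescale so that $|k|=1$ and write $z=(x,\mathbf y)$, with $x=k\cdot z$, $\mathbf y\in k^\perp$ and $y=|\mathbf y|$.

**Theorem 1 (Away from the forward direction).** *For $R\geq2$,*
$$
\Big(R^{-d}\int_{r<R}|u-e^{ix}\Phi|^2\,dz\Big)^{1/2}\leq C\,\frac{\log R}{R}.\tag{1.3}
$$
*For almost every $\omega\in\mathbb S^{d-1}$, along the ray $z=r\omega$,*
$$
u=e^{ix}\prod_\alpha\xi_\alpha^{i\gamma_\alpha}+O(r^{-1/2}\log^2r).\tag{1.4}
$$

Let $\mathbf b_\alpha$ be the orthogonal projection of $z$ onto the plane $X^\alpha\cap k^\perp$. This is the impact parameter of the pair $\alpha$, and it depends only on $\mathbf y$. Define
$$
G=\prod_\alpha\Big(\frac{|\mathbf b_\alpha|^2}{2}\Big)^{i\gamma_\alpha},\qquad
g(\hat{\mathbf y})=e^{-\pi\gamma/2}\int_{k^\perp}e^{-\frac12(\mathbf w-e^{-i\pi/4}\hat{\mathbf y})^2}\,\frac{G(\mathbf w)\,d\mathbf w}{(2\pi)^{(d-1)/2}}.\tag{1.5}
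$$
The square in the exponent is the bilinear one. The function $g$ is entire and even.

**Theorem 2 (Structure of the collective wake).** *Let $\hat{\mathbf y}=\mathbf y/\sqrt x$. For all $C,\varepsilon>0$, uniformly in $\{x\geq1,\ y^2\leq Cx\}$,*
$$
u=e^{ix}g(\hat{\mathbf y})+O(x^{-1/2+\varepsilon}).\tag{1.6}
$$
*If all $\mathsf Z_\alpha$ are nonzero, then $u-e^{ix}\Phi$ fails to tend to zero along almost every parabola $\hat{\mathbf y}=\mathrm{const}$.*

### 1.1. Discussion of theorem

The function $G$ is the phase accumulated along straight trajectories, as in Glauber's approximation [Gl]. The wake $g$ is its Fresnel transform. If $\mathbf w$ is a standard Gaussian vector in $k^\perp$, then on the forward axis
$$
e^{-ix}u\longrightarrow e^{-\pi\gamma/2}\,\mathbb E\prod_\alpha\Big(\frac{|\mathbf b_\alpha(\mathbf w)|^2}{2}\Big)^{i\gamma_\alpha},\qquad
\Phi=e^{-\pi\gamma/2}\prod_\alpha\mathbb E\Big(\frac{|\mathbf b_\alpha(\mathbf w)|^2}{2}\Big)^{i\gamma_\alpha}.
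$$
Thus (1.2) treats the impact parameters as independent, although they are correlated whenever two pairs share a particle.

**Example (Two projectiles and a target).** Let $N=3$ and $\mathsf Z_{23}=0$, with collinear velocities. The moment formula for two correlated complex Gaussians shows that, on the forward axis,
$$
\frac{u}{e^{ix}\Phi}\longrightarrow{}_2F_1\Big(-i\gamma_{12},-i\gamma_{13};1;\frac{m_2m_3}{(m_1+m_2)(m_1+m_3)}\Big).
$$
The right-hand side tends to $1$ as $m_1\to\infty$, the limit in which the problem separates.

A classical identity suggests why the forward direction can be understood without tracking multiple collisions. Along an orbit with momentum $p$ and energy $|k|^2$,
$$
\frac{d}{dt}\big(z\cdot(p-k)\big)=|p-k|^2.
$$
So $z\cdot(p-k)$ stays bounded below on the orbits making up the wave. Far out on the forward axis, where $|p|\approx|k|$, this forces $p\approx k$, whatever collisions came before.

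*Remark.* Unlike [LOSZ], we obtain leading terms rather than full expansions. Outside the wake, we do not prove pointwise asymptotics along every ray. The method also needs the exact homogeneity of $V$.

### 1.2. Previous work

**1.2.1. Classical results.** Dollard [Do] constructed the Coulomb wave operators, and Dereziński [De] proved asymptotic completeness. These results concern wave packets and do not give coordinate asymptotics at a fixed momentum. Formula (1.4) is Redmond's ansatz; see [Ro]. The product $\Phi$ appears in [GM, BBK]. Refined formal asymptotics are constructed in [AM, BL, KL].

**1.2.2. Stationary many-body theory.** Herbst–Skibsted [HS] studied the free channel Fourier transform for long-range potentials. Vasy [Va] described the propagation of many-body wavefront sets, and Hassell [Ha] studied short-range three-body plane waves.

**1.2.3. Merkuriev's work.** The closest antecedent is Merkuriev's analysis of the three-body Coulomb wave by modified Faddeev equations [Me, FM]. It includes singular directions and further terms in the asymptotics, and we claim no priority for the form of the leading terms when $N=3$. We know of no earlier proof of Theorems 1 and 2 for $N\geq4$, or of formula (2.3) below for $N\geq3$.

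**1.2.4. Sources of the method.** Continuing the mass to imaginary values, so as to obtain a Wiener integral, is Nelson's idea [Ne]. Complex dilations of many-body Hamiltonians go back to Balslev–Combes [BC], and Weidmann [We] exploited the Coulomb virial identity. We also use Agmon-type weights and the nested-ball proof of analyticity [MN]. Our starting observation is that, for $e^{-ik\cdot z}u$, changing the mass and dilating space are the same operation.

## 2. Main theorem

### 2.1. The wave operator

Let $M_t$ be the Fourier multiplier with symbol $\prod_\alpha(4t|k^\alpha|^2)^{i\gamma_\alpha(k)}$. By [Do], the strong limit
$$
\Omega=\lim_{t\to\infty}e^{-itH}e^{it\triangle}M_t
$$
exists on $L^2(\mathbb R^d)$. By the *perturbed plane waves* we mean a family $u(\cdot,k)\in L^2_{\rm loc}$, continuous in admissible $k$, such that
$$
\Omega\psi(z)=(2\pi)^{-d/2}\int u(z,k)\hat\psi(k)\,dk\tag{2.1}
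$$
whenever $\hat\psi\in C_c^\infty$ is supported in the admissible set. There is at most one such family.

### 2.2. The Brownian phase

Let $W_t$ be standard Brownian motion in $\mathbb R^d$, and put $X_t=z-2kt+\sqrt2\,W_t$. Define
$$
\mathcal I(z,k)=\lim_{T\to\infty}\Big[\int_0^TV(X_t)\,dt-\sum_\alpha\gamma_\alpha\log(4T|k^\alpha|^2)\Big].\tag{2.2}
$$
Since $\mathbb E|V(X_t)|^2\leq C/t$, the integral is finite almost surely, and it is continuous in $(z,k)$ as an $L^1$ random variable. Almost surely $W_t=O(t^{2/3})$ as $t\to\infty$, so $V(X_t)=\gamma/t+O(t^{-4/3})$, locally uniformly in $(z,k)$. Hence the limit exists and is continuous in probability.

### 2.3. Theorem statement

**Theorem 3.** *The perturbed plane waves exist. For each admissible $k$, the wave $u$ is a continuous solution of (1.1) with the following properties.*

1. *The function $F(\lambda,z)=e^{-i\lambda k\cdot z}u(\lambda z)$, defined for $\lambda>0$, extends to an entire function of $\log\lambda$.*
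2. *At $\lambda=i=e^{i\pi/2}$,*
$$
F(i,z)=e^{-\pi\gamma/2}\,\mathbb E\,e^{-i\mathcal I(z,k)}.\tag{2.3}
$$
3. *The conclusions of Theorems 1 and 2 hold.*

Because $F(is,z)=F(i,sz)$ for $s>0$, formula (2.3) determines $u$ everywhere.

### 2.4. Example: the value at total collision

The function $F(\lambda,0)$ is constant in $\lambda$. This gives a many-body Gamow–Sommerfeld factor, along with two exact consequences:
$$
u(0)=e^{-\pi\gamma/2}\,\mathbb E\,e^{-i\mathcal I(0,k)},\qquad |u(0)|^2\leq e^{-\pi\gamma},\qquad u_{-V}(0)=e^{\pi\gamma}\,\overline{u_V(0)}.
$$
In the last identity, $u_{-V}$ is the wave with every coupling reversed.

## 3. Outline of proof

Consider the operators
$$
\tilde P_\lambda=\lambda^{-1}\triangle+\mathsf N_{\rm bf},\qquad \mathsf N_{\rm bf}=-2ik\cdot\nabla+V.
$$
Thus $\tilde P_1=e^{-ik\cdot z}(H-|k|^2)e^{ik\cdot z}$, and $\lambda$ plays the role of a mass. Since $\mathsf N_{\rm bf}$ is homogeneous of degree $-1$,
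$$
\tilde P_{s\lambda}[w(s\,\cdot)]=s\,(\tilde P_\lambda w)(s\,\cdot),\qquad s>0.\tag{3.1}
$$

**Step one.** For $\operatorname{Im}\lambda>0$, the operator $\tilde P_\lambda$ is dissipative. We construct $F(\lambda)$ using an energy estimate in which $V$ does not appear.

**Step two.** Using (3.1), we continue $F(\lambda)$ across the real axis with at most exponential growth in $r$. On a ball of radius $R$, estimates then pass from $\operatorname{Im}\lambda=1/R$ to $\lambda=1$ at the cost of a constant. This gives Theorem 1.

**Step three.** In the wake, we can afford to work at $\operatorname{Im}\lambda=R^{-\delta}$. The reason is that analyticity excludes negative frequencies in $\lambda$, while the equation excludes frequencies much larger than $r-x$, which is bounded there. The model operator in this region, for $|k|=1$, is
$$
\mathsf N_{\rm ff}=\lambda^{-1}\triangle_{\mathbf y}-2i\partial_x+2\gamma/x.
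$$
The subscripts bf and ff follow [LOSZ].

In §7, we identify the resulting solution with (2.3) and (2.1). The wake is shown not to factor in §8.

We will use three standard facts.

**(a) Local regularity.** The operator $\mathsf N_{\rm bf}$ is symmetric, and $\|\mathsf N_{\rm bf}w\|\leq C\|\nabla w\|$ by Hardy's inequality in each $X^\alpha$. So $L^2_{\rm loc}$ solutions of $\tilde P_\lambda w=0$ lie in $H^2_{\rm loc}$. The interior $H^2$ estimate for $\tilde P_\lambda$ holds uniformly on unit balls.

**(b) Continuity.** Such solutions are continuous, and their local $L^\infty$ norms are bounded by their $L^2$ norms on larger balls. Indeed, $e^{i\lambda k\cdot z}w$ solves a Schrödinger equation with a potential of Kato class. Kato's inequality and the subsolution estimate apply; see [AS] and [Si, §C.1].

**(c) Two-body asymptotics.** By [DLMF, §13.7], for $\operatorname{Im}\xi\geq0$,
$$
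|\phi_\alpha(\xi)|\leq C,\qquad|\phi_\alpha'(\xi)|\leq C\langle\xi\rangle^{-1},\qquad \phi_\alpha(\xi)=\xi^{i\gamma_\alpha}+O(|\xi|^{-1}).\tag{3.2}
$$

In §§4, 5.1 and 7, the momentum is any admissible $k$, with $x=k\cdot z/|k|$, and constants are locally uniform in $k$. Elsewhere $|k|=1$.

## 4. Step one: complex mass (the dissipative problem)

### 4.1. The weighted estimate

Let $\lambda\neq0$, $\operatorname{Im}\lambda\geq0$ and $\varepsilon>0$. Taking imaginary parts shows that
$$
\|(\lambda^{-1}\triangle+s\mathsf N_{\rm bf}-i\varepsilon)w\|\geq\varepsilon\|w\|,\qquad 0\leq s\leq1.
$$
By the method of continuity, $\tilde P_\lambda-i\varepsilon:H^2\to L^2$ is invertible. Conjugation by $e^{\delta\langle z\rangle}$ is a small perturbation when $\delta$ is small. So the inverse also acts on $e^{\delta\langle z\rangle}L^2$, hence on bounded functions, and it is holomorphic in $\lambda$ near each such point.

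Put $\eta=r+x$, and let
$$
\mathcal D=\{w\in H^2_{\rm loc}:e^{-\delta\eta}w\in L^2\text{ for every }\delta>0\}.
$$
This space is invariant under dilations. By a *source* we mean a bounded function which is $O(r^{-d-1})$ on some open cone around $-k$. Outside such a cone, $\eta\geq cr$.

**Lemma 4.1.** *Let $\operatorname{Im}\lambda>0$ and let $f$ be a source. There is a unique $w\in\mathcal D$ with $\tilde P_\lambda w=f$, and $w_\varepsilon=(\tilde P_\lambda-i\varepsilon)^{-1}f$ converges to $w$ in $L^2_{\rm loc}$.*

*For $\ell\geq(|k|\operatorname{Im}\lambda)^{-1}$, $0<\nu\leq1$ and $z_0\in\mathbb R^d$, set*
$$
\varphi(z)=\frac{\eta(z-z_0)}{8\ell}+\nu\operatorname{arcsinh}\frac{x}{4\ell}.
$$
*Then $w$, and every $w_\varepsilon$, satisfies*
$$
\|(\ell+|x|)^{-1/2}e^{-\varphi}w\|\leq C\nu^{-1}\|(\ell+|x|)^{1/2}e^{-\varphi}f\|,\tag{4.1}
$$
*where $C$ depends only on $|k|$.*

*Proof.* First let $w\in H^2$, let $\varphi$ be any bounded real Lipschitz function, and put $v=e^{-\varphi}w$. Write $\sigma=-\operatorname{Im}\lambda^{-1}>0$. Integration by parts gives
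$$
\begin{aligned}
-\operatorname{Im}\int e^{-2\varphi}\bar w\,\tilde P_\lambda w
={}&\sigma\|\nabla v\|^2-\sigma\|v\nabla\varphi\|^2+2\int(k\cdot\nabla\varphi)|v|^2\\
&-2\operatorname{Re}(\lambda^{-1})\operatorname{Im}\int v\,\nabla\varphi\cdot\nabla\bar v\\
\geq{}&\frac\sigma2\|\nabla v\|^2+2\int\Big(k\cdot\nabla\varphi-\frac{|\nabla\varphi|^2}{\operatorname{Im}\lambda}\Big)|v|^2.
\end{aligned}
$$
If $2\ell|\nabla\varphi|^2\leq\partial_x\varphi$, it follows for every $\varepsilon\geq0$ that
$$
-\operatorname{Im}\int e^{-2\varphi}\bar w\,(\tilde P_\lambda-i\varepsilon)w\geq\frac\sigma2\|\nabla v\|^2+|k|\int(\partial_x\varphi)|v|^2.\tag{4.2}
$$

Since $|\nabla\eta|^2=2\partial_x\eta$, each summand $\varphi_j$ of the stated weight obeys $4\ell|\nabla\varphi_j|^2\leq\partial_x\varphi_j$. So their sum satisfies the hypothesis of (4.2), as do its truncations at levels $\pm T$. Also $\partial_x\varphi\geq\nu(16\ell^2+x^2)^{-1/2}$.

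If $f$ has compact support, apply (4.2) to $w_\varepsilon$ with the truncated weight, use Cauchy–Schwarz, and let $T\to\infty$. This gives (4.1) for $w_\varepsilon$. For a general source, truncate $f$ and use Fatou's lemma. The right-hand side of (4.1) is finite.

By (a), the family $w_\varepsilon$ is precompact in $L^2_{\rm loc}$ as $\varepsilon\to0$. Each limit solves $\tilde P_\lambda w=f$ and satisfies (4.1). Taking $\nu=1$ and $\ell$ arbitrarily large shows that it lies in $\mathcal D$.

It remains to prove uniqueness. If $w\in\mathcal D$ and $\tilde P_\lambda w=0$, then (a) puts two derivatives of $w$ in $e^{\delta\eta}L^2$. So (4.2) is valid with $\varphi=\delta\eta$ for small $\delta$. It gives $\nabla v=0$, and therefore $v=0$. ∎

### 4.2. The incoming wave (the transport equation)

Choose an open round cone $\mathcal C\subset\{x<0\}$ around $-k$ on which $\xi_\alpha\geq cr$ for all $\alpha$. Since $k\cdot\nabla\xi_\alpha=-|k^\alpha|\xi_\alpha/|z^\alpha|$, the function $D_0=\prod\xi_\alpha^{i\gamma_\alpha}$ solves $\mathsf N_{\rm bf}D_0=0$ there. Define recursively
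$$
D_{j+1}(z)=\frac{D_0(z)}{2i}\int_0^\infty\frac{\triangle D_j}{D_0}(z-sk)\,ds.
$$
Then $D_j$ is smooth on $\mathcal C$ and homogeneous of degree $i\gamma-j$, and $\mathsf N_{\rm bf}D_{j+1}=-\triangle D_j$.

Let $\chi$ be a smooth cutoff supported in $\mathcal C\cap\{r>1\}$. For $r\geq2$, we take it homogeneous of degree zero and equal to $1$ on a smaller cone around $-k$. Set
$$
A(\lambda)=\chi\sum_{j=0}^{d-1}\lambda^{i\gamma-j}D_j.
$$
Where $\chi\equiv1$, we have $\tilde P_\lambda A(\lambda)=\lambda^{i\gamma-d}\triangle D_{d-1}$. Thus $\tilde P_\lambda A(\lambda)$ is a source.

By Lemma 4.1, for $\operatorname{Im}\lambda>0$ there is a unique $F(\lambda)$ such that
$$
\tilde P_\lambda F(\lambda)=0,\qquad F(\lambda)-A(\lambda)\in\mathcal D.
$$
It does not depend on $\chi$. It is the limit, as $\varepsilon\to0$, of
$$
F_\varepsilon(\lambda)=A-(\tilde P_\lambda-i\varepsilon)^{-1}\tilde P_\lambda A=-i\varepsilon(\tilde P_\lambda-i\varepsilon)^{-1}A(\lambda).\tag{4.3}
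$$
For compact $K$ and $|\lambda|$ in a compact subset of $(0,\infty)$, estimate (4.1) gives
$$
\|F_\varepsilon(\lambda)\|_{L^2(K)}\leq C(\operatorname{Im}\lambda)^{-M},\tag{4.4}
$$
with $C$ and $M$ independent of $\varepsilon$. By Vitali's theorem, $F$ is holomorphic in $\lambda$.

Finally, $A(\lambda,sz)-A(s\lambda,z)$ has compact support. So (3.1) and uniqueness imply
$$
F(s\lambda,z)=F(\lambda,sz),\qquad s>0.\tag{4.5}
$$

## 5. Step two: the physical mass

### 5.1. Analytic continuation

**Lemma 5.1.** *There is $c>0$ with the following property. If $\lambda\neq0$ and $w\in H^2_{\rm loc}$ solves $\tilde P_\lambda w=0$, then $s\mapsto w(s\,\cdot)$ extends holomorphically to $|s-1|<c$ with values in $L^2_{\rm loc}$. For all $R>0$,*
$$
\|w(s\,\cdot)\|_{L^2(B_R)}\leq Ce^{|\lambda|R}\|w\|_{L^2(B_{2R})}.
$$

*Proof.* By (3.1), we may take $R=1$. Put $w_j=\partial_s^jw(s\,\cdot)|_{s=1}$. Differentiating $\triangle[w(s\,\cdot)]=-s\lambda\mathsf N_{\rm bf}[w(s\,\cdot)]$ gives
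$$
\triangle w_j=-\lambda\mathsf N_{\rm bf}(w_j+jw_{j-1}),\qquad w_{j+1}=(z\cdot\nabla-j)w_j.
$$
These identities are justified inductively. If $w_j\in H^2_{\rm loc}$, then $w_{j+1}\in H^1_{\rm loc}$, and its equation puts it in $H^2_{\rm loc}$.

Fix $m\geq1$. Let $a_j=\|w_j\|_{L^2(B_{2-j/m})}$ for $0\leq j\leq m$, and $a_{-1}=0$. For $j<m$, take a cutoff $\kappa$ which equals $1$ on $B_{2-(j+1)/m}$, vanishes outside $B_{2-j/m}$, and satisfies $|\nabla\kappa|\leq m$.

Test the equation against $\kappa^2w_j$ and move $\mathsf N_{\rm bf}$ onto the test function. With $Y=\|\nabla(\kappa w_j)\|$, fact (a) gives
$$
Y^2\leq m^2a_j^2+C|\lambda|(a_j+ma_{j-1})(Y+ma_j).
$$
Consequently,
$$
a_{j+1}\leq2Y+ma_j\leq C(m+|\lambda|)a_j+Cm|\lambda|a_{j-1}.
$$
By induction,
$$
\|w_m\|_{L^2(B_1)}\leq C^m(m+|\lambda|)^ma_0\leq(Ce)^m\,m!\,e^{|\lambda|}a_0.
$$
The identity $\partial_s^mw(sz)=s^{-m}w_m(sz)$ gives similar bounds at nearby real $s$. So the Taylor series represents $w(s\,\cdot)$, and it has the stated bound. ∎

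By (4.5) and the lemma, the Taylor series of $F$ in $\log\lambda$ has radius of convergence bounded below, uniformly on the strip $0<\arg\lambda<\pi$. Hence $F$ extends to a strip that is wider by a fixed amount. The equation and (4.5) persist, so the argument can be repeated indefinitely.

We conclude that $F$ is entire in $\log\lambda$. Starting from $F(i)\in A(i)+\mathcal D$, finitely many applications of the lemma give
$$
\|F(\lambda)\|_{L^2(B_R)}\leq Ce^{CR},\tag{5.1}
$$
locally uniformly in $\log\lambda$. By (b), $F(\lambda,z)$ is continuous in $z$ and holomorphic in $\log\lambda$ for each $z$.

We now define
$$
u=e^{ik\cdot z}F(1,z).
$$
It solves (1.1) and has the first property in Theorem 3.

### 5.2. Proof of Theorem 1

Write $\Phi_\lambda=\prod\phi_\alpha(\lambda\xi_\alpha)$. Each factor solves its own two-body equation, so
$$
\tilde P_\lambda\Phi_\lambda=-2\lambda\sum_{\alpha<\beta}(\nabla\xi_\alpha\cdot\nabla\xi_\beta)\,\phi_\alpha'(\lambda\xi_\alpha)\phi_\beta'(\lambda\xi_\beta)\prod_{\mu\neq\alpha,\beta}\phi_\mu(\lambda\xi_\mu).\tag{5.2}
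$$
Suppose that $|\lambda-1|\leq3/4$ and $\operatorname{Im}\lambda\geq0$. From
$$
|\nabla\xi_\alpha|^2=\frac{2|k^\alpha|\xi_\alpha}{|z^\alpha|},\qquad|\mathbf b_\alpha|^2\leq\frac{2|z^\alpha|\xi_\alpha}{|k^\alpha|},
$$
we obtain $|\nabla\xi_\alpha|\langle\xi_\alpha\rangle^{-1}\leq C\langle\mathbf b_\alpha\rangle^{-1}$. Therefore (5.2) is $O(Q)$, where
$$
Q(\mathbf y)=\sum_{\alpha<\beta}\langle\mathbf b_\alpha\rangle^{-1}\langle\mathbf b_\beta\rangle^{-1}.
$$
For distinct pairs, $X^\alpha\cap X^\beta=0$, so the map $(\mathbf b_\alpha,\mathbf b_\beta)$ has rank four. Hence
$$
\int_{y<\rho}Q^2\,d\mathbf y\leq C\rho^{d-5}\log^2\rho,\qquad\rho\geq2.\tag{5.3}
$$

Set $U_{\rm bf}=A(\lambda)+(1-\chi)\Phi_\lambda$. On $\operatorname{supp}\chi$, the difference $\Phi_\lambda-\sum_j\lambda^{i\gamma-j}D_j$ and its gradient are $O(1/r)$, by (3.2). The terms involving derivatives of $\chi$ are therefore $O(r^{-2})$. It follows that
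$$
U_{\rm bf}-\Phi_\lambda=O(\langle r\rangle^{-1}),\qquad
\tilde P_\lambda U_{\rm bf}=\begin{cases}O(Q)&\text{everywhere},\\O(r^{-d-1})&\text{where }\chi\equiv1.\end{cases}\tag{5.4}
$$

Let $R$ be large and $\operatorname{Im}\lambda\geq1/R$. Since $U_{\rm bf}-F(\lambda)\in\mathcal D$, we can apply (4.1) with $\ell=R$, $\nu=1$ and $z_0=0$. Summing (5.3) over dyadic shells gives
$$
\|F(\lambda)-\Phi_\lambda\|_{L^2(B_R)}\leq CR^{d/2-1}\log R.\tag{5.5}
$$

We claim that (5.5) holds throughout
$$
\mathbb D=\{|\lambda-1|\leq1/2,\ \operatorname{Im}\lambda\geq0\}.
$$
Given $\lambda\in\mathbb D$ with $\operatorname{Im}\lambda<1/R$, take the lower half-disc of radius $1/8$ centered at $\operatorname{Re}\lambda+i/R$. The logarithm of the norm in (5.5) is subharmonic there. On the diameter we have (5.5), and on the arc the logarithm is at most $CR$, by (5.1). The arc has harmonic measure $O(1/R)$ at $\lambda$, which proves the claim. The case $\lambda=1$ is (1.3).

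Let $w=F(1)-\Phi$. By (a), (5.2) and (5.3), the bound (5.5) also holds for $\|w\|_{H^1(B_R)}$. The one-dimensional Sobolev inequality gives
$$
\int_{\mathbb S^{d-1}}\sup_{R\leq r\leq2R}|w(r\omega)|^2\,d\omega\leq CR^{-1}\log^2R.
$$
Multiply by $R\log^{-4}R$ and sum over dyadic $R$. The sum is finite, so $w(r\omega)=O(r^{-1/2}\log^2r)$ for almost every $\omega$. Together with (3.2), this proves (1.4). ∎

## 6. Step three: the collective wake (the paraxial model problem)

Fix a point $z_*=(R,\mathbf y_*)$ with $R$ large and $y_*^2\leq CR$. Let $\ell=R^\delta$, where $0<\delta<1/10$. Until §6.4, we take $\lambda\in\mathbb D$ with $\operatorname{Im}\lambda=1/\ell$.

We write $a\lessapprox b$ if $a\leq C_\delta\ell^Mb$, with $M$ independent of $\delta$ and $R$.

### 6.1. The model solution

For $x>0$, put
$$
g_\lambda=g(\sqrt\lambda\,\hat{\mathbf y}),\qquad K_\lambda(\mathbf w)=\Big(\frac\lambda{2\pi i}\Big)^{(d-1)/2}e^{i\lambda|\mathbf w|^2/2}.
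$$
Then
$$
g_\lambda=\lambda^{i\gamma}(K_\lambda*G)(\hat{\mathbf y})=(\lambda/x)^{i\gamma}(K_{\lambda/x}*G)(\mathbf y).\tag{6.1}
$$
For imaginary $\lambda$, this follows from (1.5) and the homogeneity of $G$. It extends to $\operatorname{Im}\lambda>0$ by analyticity. The second expression shows that $\mathsf N_{\rm ff}g_\lambda=0$.

For one factor $G_\alpha$ of $G$, the moment formula for a noncentral chi-square variable gives
$$
\lambda^{i\gamma_\alpha}(K_\lambda*G_\alpha)(\hat{\mathbf y})=\phi_\alpha(\lambda\xi^0_\alpha),\qquad\xi_\alpha^0=|\mathbf b_\alpha|^2/2x.
$$
Define
$$
\Phi^0_\lambda=\prod_\alpha\phi_\alpha(\lambda\xi_\alpha^0),\qquad h=g_\lambda-\Phi_\lambda^0.
$$
The function $\mathsf N_{\rm ff}\Phi^0_\lambda=-\mathsf N_{\rm ff}h$ is the right-hand side of (5.2), with $\xi_\alpha$ replaced by $\xi^0_\alpha$ and $\nabla\xi_\alpha$ by $\mathbf b_\alpha/x$. In particular, it is $O(Q)$ for $x\geq1$.

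Fix $C_0$ so large that $z^\alpha\cdot k^\alpha\geq cx$ for all $\alpha$ on $\{x\geq C_0y/2\}$, and $\chi\equiv1$ on $\{x\leq-C_0y,\ r\geq2\}$.

**Lemma 6.1.** *On $\{x\geq\max(1,C_0y/2)\}$,*
$$
|h|\lessapprox xQ,\qquad|h|+|\nabla_{\mathbf y}h|+x|\partial_xh|+x^2|\partial_x^2h|\lessapprox1,\tag{6.2}
$$
$$
|\Phi_\lambda-\Phi^0_\lambda|\leq Cy/x,\qquad|\tilde P_\lambda(\Phi_\lambda+h)|\lessapprox(y/x)Q+x^{-2}.\tag{6.3}
$$

*Proof.* We have $\int K_\lambda=1$ and $\int\langle\mathbf w\rangle^2|K_\lambda|\lessapprox1$. For generic $\hat{\mathbf y}$, write $G_\alpha(\hat{\mathbf y}+\mathbf w)=G_\alpha(\hat{\mathbf y})+e_\alpha(\mathbf w)$. Then
$$
|e_\alpha|\leq C\min\big(1,\ \langle\mathbf w\rangle/\langle\mathbf b_\alpha(\hat{\mathbf y})\rangle\big).
$$
Expand $K_\lambda*\prod G_\alpha-\prod(K_\lambda*G_\alpha)$ in the $e_\alpha$. The terms of degree zero and one cancel. Therefore $|h|\lessapprox Q(\hat{\mathbf y})\leq xQ(\mathbf y)$.

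The bounds on $h$ and $\nabla_{\mathbf y}h$ follow directly from the kernel. Since $x\partial_xh=-\lambda\partial_\lambda h$, Cauchy's estimates give the rest of (6.2).

In the stated region,
$$
\xi_\alpha=\xi^0_\alpha\big(1+O(y/x)\big),\qquad\nabla\xi_\alpha=\frac{\mathbf b_\alpha}x+O\Big(\frac{|\mathbf b_\alpha|y}{x^2}\Big),\qquad V=\frac{2\gamma}x+O\Big(\frac y{x^2}\Big).
$$
By (3.2) and Cauchy's estimates, $|\phi_\alpha''(\lambda\xi)|\leq C\ell\langle\xi\rangle^{-2}$ for $\xi\geq0$. Comparing factors one at a time gives the first bound in (6.3), and also
$$
|\tilde P_\lambda\Phi_\lambda-\mathsf N_{\rm ff}\Phi_\lambda^0|\leq C\ell(y/x)Q.
$$
The second bound in (6.3) now follows from (6.2) and the identity
$$
\tilde P_\lambda(\Phi_\lambda+h)=\big(\tilde P_\lambda\Phi_\lambda-\mathsf N_{\rm ff}\Phi^0_\lambda\big)+(V-2\gamma/x)h-\lambda^{-1}\partial_x^2h.\qquad∎
$$

### 6.2. Comparison in mean square

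Put $\rho=\ell\sqrt R$. Choose $\kappa=\kappa_1(x)\kappa_2(\mathbf y)$ supported in $\{C_0\rho\leq x\leq16R,\ y\leq2\rho\}$ and equal to $1$ on $\{2C_0\rho\leq x\leq8R,\ y\leq\rho\}$. We can take its derivatives of order $j$ to be $O(\rho^{-j})$. Set
$$
U_{\rm ff}=U_{\rm bf}+\kappa h,\qquad f=\tilde P_\lambda U_{\rm ff}.
$$
Then $U_{\rm ff}-F(\lambda)\in\mathcal D$, and $f$ is a source with $|f|\lessapprox1$. Apply (4.1) with $z_0=(4R,0)$ and $\nu=\delta$. We estimate the square of the right-hand side in three regions.

*The backward cone $\{x\leq-C_0y,\ r\geq2\}$.* Here $f=O(r^{-d-1})$, so the contribution is $\lessapprox1$.

*The tube $\{-C_0\rho\leq x\leq8R,\ y\leq\rho\}$.* Here $Q\geq c\rho^{-2}$, and $\nabla\kappa$ vanishes unless $x\asymp\rho$. So (5.4), (6.2) and (6.3) give
$$
|f|\lessapprox\frac\rho{\rho+|x|}\,Q.
$$
By (5.3), the contribution is $\lessapprox\rho^2\rho^{d-5}\lessapprox R^{(d-3)/2}$.

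*The remaining points.* Either $x\geq8R$, or else $y\geq\rho$ and $-C_0y\leq x\leq8R$. In the first case $\eta(z-z_0)\geq r/2$. In the second,
$$
\eta(z-z_0)\geq\frac{y^2}{2|z-z_0|}\geq\frac{cy^2}{R+y}.
$$
In both cases $\eta(z-z_0)/\ell\geq c\ell(1+r/R)$. The contribution is $O(R^{-\infty})$.

Now consider the box $\mathcal B=\{R/2\leq x\leq2R,\ y^2\leq4CR\}$, whose volume is comparable to $R^{(d+1)/2}$. On it, $e^{\varphi}\lessapprox1$. So (4.1) gives
$$
\|U_{\rm ff}-F(\lambda)\|_{L^2(\mathcal B)}^2\lessapprox R^{(d-1)/2}.
$$
Also $U_{\rm ff}-g_\lambda=\Phi_\lambda-\Phi^0_\lambda=O(R^{-1/2})$ on $\mathcal B$. Thus
$$
\Big(\frac1{|\mathcal B|}\int_{\mathcal B}|F(\lambda)-g_\lambda|^2\Big)^{1/2}\lessapprox R^{-1/2}.\tag{6.4}
$$

### 6.3. Pointwise comparison

Write $x=Rs$ and $\mathbf y=\sqrt R\,\mathbf v$, so that $\mathcal B$ becomes a fixed box. The equation becomes
$$
\big(L+V(s,R^{-1/2}\mathbf v)\big)F=0.
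$$
The potential has bounded derivatives of all orders, and $L$ has constant coefficients, with symbol
$$
L(\tau,\mathbf p)=\lambda^{-1}(|\mathbf p|^2+\tau^2/R)+2\tau.
$$
Let $\Lambda=(1+|\mathbf p|^2+|\tau|+\tau^2/R)^{1/2}$. Taking first the imaginary and then the real part of the symbol shows that $\Lambda^2\leq C\ell(1+|L|)$.

The function $\Lambda\geq1$ is Lipschitz uniformly in $R$. So multiplication by a test function is uniformly bounded in each norm $\|\Lambda^j\cdot\|$, $j\in\mathbb Z$. The commutator of $L$ with a cutoff involves only $1$, $\nabla_{\mathbf v}$ and $R^{-1}\partial_s$. Consequently, for cutoffs $\vartheta,\vartheta'$ in the box with $\vartheta'=1$ near $\operatorname{supp}\vartheta$,
$$
\|\Lambda^{j+1}\vartheta F\|\leq C_j\ell\,\|\Lambda^j\vartheta'F\|,\qquad j\geq0.
$$

Since $\Lambda^{2m}$ controls $m$ derivatives, each interior $H^m$ norm of $F$ is $\lessapprox1$. The same holds for $g_\lambda=g(\sqrt{\lambda/s}\,\mathbf v)$, because $g$ is entire. Interpolating with (6.4) and using $H^d\subset L^\infty$, we get for every $m>d$
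$$
|F(\lambda,z_*)-g_\lambda(z_*)|\leq C\ell^{M_m}R^{-1/2+d/(2m)},\tag{6.5}
$$
where $M_m$ does not depend on $\delta$.

### 6.4. Return to the real axis

Fix $\vartheta\in C_c^\infty((3/4,5/4))$ with $\vartheta(1)=1$. Set
$$
E(\lambda)=F(\lambda,z_*)-g_\lambda(z_*),\qquad I(\tau)=\int_{\mathbb R}\vartheta(\lambda)E(\lambda)e^{-i\tau\lambda}\,d\lambda.
$$
Then $|E(1)|\leq\int|I(\tau)|\,d\tau$.

The potential is smooth in a cone around $k$. So (5.5) and elliptic regularity show that all $z$-derivatives of $F(\lambda)$ are $O(R^{d/2})$ there, for $r\asymp R$ and $\lambda\in\mathbb D$.

*Frequencies $\tau\leq\ell$.* Let $\tilde\vartheta(s+it)=\sum_{n\leq j}\vartheta^{(n)}(s)(it)^n/n!$, so that $\bar\partial\tilde\vartheta=O(t^j)$. Stokes' formula on the strip $0\leq t\leq1/\ell$ gives
$$
|I(\tau)|\leq C_je^{\tau/\ell}S+C_jR^{d/2}\int_0^{1/\ell}t^je^{\tau t}\,dt,
$$
where $S$ is the right-hand side of (6.5). Therefore
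$$
\int_{-\infty}^\ell|I(\tau)|\,d\tau\leq C_j\big(\ell S+R^{d/2}\ell^{-j}\big).\tag{6.6}
$$

*Frequencies $\tau\geq\ell$.* The term $g_\lambda(z_*)$ has bounded $\lambda$-derivatives, so it contributes $O(\tau^{-\infty})$.

For the other term, put $u_0=a(z/R)u$. Here $a\in C_c^\infty$ equals $1$ near the segment $[\frac12,\frac32]k$ and is supported in the above cone. Applying $\triangle-1$ to a product of such a cutoff and a derivative of $u$ gives $R^{-1}$ times a sum of products of the same kind. This follows from $(\triangle-1)u=-Vu$ and the homogeneity of $V$. Iterating,
$$
|\hat u_0(p)|\leq C_jR^{2d}\big\langle R(|p|^2-1)\big\rangle^{-j}\quad\text{for every }j.
$$
For real $\lambda\in\operatorname{supp}\vartheta$, we have $F(\lambda,z_*)=e^{-i\lambda R}u_0(\lambda z_*)$. Its contribution to $I(\tau)$ is therefore a constant times
$$
\int\hat u_0(p)\,\hat\vartheta(\tau+R-p\cdot z_*)\,dp.
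$$
Because $z_*$ lies in the parabolic region, $|z_*|-R=O(1)$. Hence
$$
p\cdot z_*-R\leq(|p|-1)|z_*|+O(1)\leq C\big\langle R(|p|^2-1)\big\rangle.
$$
For each $p$, at least one of $|\tau+R-p\cdot z_*|$ and $\langle R(|p|^2-1)\rangle$ is thus $\geq c\tau$. So
$$
|I(\tau)|\leq C_jR^{2d}\tau^{-j},\qquad\tau\geq\ell.\tag{6.7}
$$

Given $\varepsilon>0$, choose $m$ large, then $\delta$ small, and then $j$ large. Estimates (6.5)–(6.7) give $|E(1)|\leq CR^{-1/2+\varepsilon}$, which is (1.6). ∎

## 7. Finishing the main proof

### 7.1. The Wiener integral

At $\lambda=i$, formula (4.3) reads
$$
F_\varepsilon(i)=\varepsilon(\triangle+2k\cdot\nabla+iV+\varepsilon)^{-1}A(i).
$$
The Feynman–Kac formula gives, for almost every $z$,
$$
F_\varepsilon(i,z)=\varepsilon\int_0^\infty e^{-\varepsilon t}\,\mathbb E\Big[e^{-i\int_0^tV(X_s)\,ds}A(i,X_t)\Big]dt.
$$
To justify this for singular $V$, first cut off $A$ and truncate $V$. The resolvents converge strongly as the truncation is removed, by Hardy's inequality. The expectations converge because the exponential has modulus one. Then remove the cutoff.

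Almost surely, as $t\to\infty$,
$$
A(i,X_t)=e^{-\pi\gamma/2}\prod_\alpha(4t|k^\alpha|^2)^{i\gamma_\alpha}+o(1).
$$
Dominated convergence proves (2.3) almost everywhere. Both sides are continuous, so it holds everywhere.

By §2.2 and (4.5), the function $F(is)\in L^2_{\rm loc}$ is continuous in $k$ for every $s>0$. The bound (5.1) and Vitali's theorem extend this continuity to every $\lambda$. In particular, $u$ is continuous in $k$.

### 7.2. Relation to the wave operator

Let $\psi$ be as in (2.1), and choose $\chi$ to depend smoothly on $k\in\operatorname{supp}\hat\psi$. For real $\lambda\in\mathbb D$ and $t\geq0$, put
$$
J_t(z)=(2\pi)^{-d/2}\int e^{ik\cdot z+it|k|^2}A(\lambda,z/\lambda;k)\,\hat\psi(k)\,dk.
$$
The function $e^{it\triangle}M_t\psi$ is an oscillatory integral with the same phase. For large $t$, the $k$-derivatives of both amplitudes are bounded by powers of $\log(t+r)$. At the stationary point $k=-z/2t$, the amplitudes differ by $O(1/t)$.

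By stationary phase, the two integrals differ by $O(t^{-d/2-1}\log^Mt)$ for $r\leq Ct$. They are $O(r^{-\infty})$ for $r\geq Ct$ if $C$ is large. Hence $J_t$ is bounded in $L^2$, and $e^{-itH}J_t\to\Omega\psi$.

For $\lambda\in\mathbb D$, define
$$
\Psi_\varepsilon(\lambda,z)=(2\pi)^{-d/2}\int e^{i\lambda k\cdot z}F_\varepsilon(\lambda,z;k)\,\hat\psi(k)\,dk,
$$
and define $\Psi$ in the same way using $F$.

If $\lambda$ is real and $T_\lambda w=w(\lambda\,\cdot)$, then
$$
e^{i\lambda k\cdot z}\tilde P_\lambda e^{-i\lambda k\cdot z}=\lambda T_\lambda(H-|k|^2)T_\lambda^{-1}.
$$
Writing the resolvent in (4.3) as a time integral gives
$$
\Psi_\varepsilon(\lambda)=T_\lambda\,\frac\varepsilon\lambda\int_0^\infty e^{-\varepsilon t/\lambda}e^{-itH}J_t\,dt.
$$
This is immediate with $A$ cut off to a ball. The cutoff can be removed using the weighted bound on the resolvent from §4.1 and the $L^2$ bound on $J_t$. So $\Psi_\varepsilon(\lambda)\to T_\lambda\Omega\psi$ in $L^2$, boundedly for real $\lambda\in\mathbb D$.

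On the other hand, $\Psi_\varepsilon$ and $\Psi$ are holomorphic near $\mathbb D$. For $\operatorname{Im}\lambda>0$, we have $\Psi_\varepsilon\to\Psi$ in $L^2_{\rm loc}$, with the uniform polynomial bound supplied by (4.4). Stokes' formula, as in §6.4, shows that their restrictions to the real axis converge as distributions in $\lambda$.

Therefore $\Psi(\lambda)=T_\lambda\Omega\psi$, since both sides are continuous in $\lambda$. At $\lambda=1$, this is (2.1). The function $u$ constructed in §5 is thus the perturbed plane wave.

## 8. Some more about the wake

It remains to prove the last assertion of Theorem 2. Along a parabola, $\Phi$ tends to $\prod_\alpha\phi_\alpha(|\mathbf b_\alpha(\hat{\mathbf y})|^2/2)$. This function and $g$ are entire, so it suffices to show that they are not identical.

Suppose they are. Then $\mathsf N_{\rm ff}\Phi^0_\lambda=0$ at $\lambda=i$. Divide by $\Phi_i^0$ and let $x\to0$, with $\mathbf y$ fixed and generic. By (3.2) and Cauchy's estimates, $\xi\phi_\alpha'(\xi)/\phi_\alpha(\xi)\to i\gamma_\alpha$ as $\xi\to i\infty$. We obtain
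$$
\sum_{\alpha<\beta}\gamma_\alpha\gamma_\beta\,\nabla\log|\mathbf b_\alpha|\cdot\nabla\log|\mathbf b_\beta|=0.
$$

Return to particle coordinates. Let $\mathbf a_{ij}\in\mathbb R^3$ be the component of $q_i-q_j$ orthogonal to $v_i-v_j$, and put $\mathbf a^*_{ij}=\mathbf a_{ij}/|\mathbf a_{ij}|^2$. The identity is invariant under common translations of the $q_j$. Sending $q_4,\dots,q_N$ to infinity in generic directions leaves
$$
c_1\,\mathbf a_{12}^*\cdot\mathbf a_{13}^*+c_2\,\mathbf a_{21}^*\cdot\mathbf a_{23}^*+c_3\,\mathbf a_{31}^*\cdot\mathbf a_{32}^*=0,\tag{8.1}
$$
where $c_1=\gamma_{12}\gamma_{13}/m_1\neq0$, and similarly for $c_2,c_3$.

Let $\mathbf n$ be a unit vector orthogonal to $v_1-v_2$ and $v_1-v_3$. Taking $q_j=t_j\mathbf n$ and clearing denominators gives
$$
c_1(t_2-t_3)+c_2(t_3-t_1)+c_3(t_1-t_2)=0.
$$
Hence $c_1=c_2=c_3$.

Next take $q_2=\mathbf n$, $q_3=-\mathbf n$ and $q_1=\mathbf p$, where $\mathbf p\perp\mathbf n$ is not parallel to $v_1-v_2$. Let $\mathbf p_j$ be the component of $\mathbf p$ orthogonal to $v_1-v_j$. The left-hand side of (8.1) becomes
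$$
\frac{c_1\,|\mathbf p_2+\mathbf p_3|^2}{2(1+|\mathbf p_2|^2)(1+|\mathbf p_3|^2)}.
$$
This is nonzero, since $\mathbf p\cdot(\mathbf p_2+\mathbf p_3)=|\mathbf p_2|^2+|\mathbf p_3|^2>0$. The contradiction completes the proofs of Theorems 2 and 3. ∎

## Notation

- $\langle w\rangle=(1+|w|^2)^{1/2}$ and $B_R=\{r<R\}$. Unlabeled norms are $L^2$ norms.
- Sums over $\alpha<\beta$ run over unordered pairs of distinct indices.
- $\Phi$ is the product ansatz, $G$ the straight-line phase, and $g$ the wake profile.
- $F(\lambda)$ is the solution at mass $\lambda$, and $A(\lambda)$ is its incoming approximation.
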